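# Komlós's conjecture on Hamiltonian subsets holds for every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp lower bound on the number of vertex sets of cycles in a graph with given numbers of vertices and edges. It implies Komlós's 1981 conjecture for every degree $d$, under an average-degree hypothesis. The conjecture was previously known for sufficiently large $d$. For $d\ge 10^4$ we also replace the asymptotic stability theorem of Kim, Liu, Sharifzadeh and Staden by an exact one. The proofs use neither the regularity lemma nor expanders.

## 1. Introduction

Graphs are finite, simple and have at least one vertex. A set of vertices is *Hamiltonian* if it is the vertex set of a cycle. Let $c(G)$ be the number of Hamiltonian sets of $G$, so that $c(K_d)=2^d-\binom d2-d-1$. Komlós conjectured that $c(G)\ge c(K_{d+1})$ whenever $G$ has minimum degree at least $d$.

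### Previous results

Tuza [7] proved $c(G)\ge 2^{d/2}$ for graphs of average degree at least $d\ge3$.

Let $K_{d+1}*K_d$ consist of a $K_{d+1}$ and a $K_d$ sharing one vertex. Call this graph and $K_{d+1}$ *exceptional*. Kim, Liu, Sharifzadeh and Staden [4] proved that, for $\alpha>0$ and integers $d\ge d_0(\alpha)$, every non-exceptional graph of average degree at least $d$ satisfies
$$c(G)\ge(2-\alpha)2^{d+1}.$$
This gives the conjecture for large $d$. Their proof uses the regularity lemma, and they left the extension to all $d$ open.

Cambie, Gao and Liu [1] brought in the order $n$. For large $d$ they proved $c(G)=\Omega(n2^{\beta t/\log^{16}t})$, where $\beta>0$ is a constant and $t$ is the least order of a subgraph with at least one fifth of the average degree of $G$. In terms of $n$ and $d$ alone, this is $n2^{\Omega(d/\log^{16}d)}$. For regular graphs of degree $d=\Omega(n)$ with $d<n/2$, Liu, Niu, Wang and Yan [5] recently obtained asymptotically sharp bounds.

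### New results

For $d\ge2$ put $f_d=c(K_d)/(d-1)$. This sequence is increasing, with $f_2,\dots,f_6=0,\frac12,\frac53,4,\frac{42}5$.

**Theorem 1.** *For every integer $d\ge2$, every graph $G$ with $n$ vertices and $m$ edges satisfies*
$$c(G)\ \ge\ L_d(G):=f_d\,(n-1)+(f_{d+1}-f_d)\bigl(2m-d(n-1)\bigr).$$
*Equality holds if $G$ is connected and each of its blocks is $K_d$ or $K_{d+1}$.*

Substituting $2m\ge dn$ gives the following.

**Corollary 2.** *For every integer $d\ge2$, every $n$-vertex graph of average degree at least $d$ satisfies*
$$c(G)\ \ge\ c(K_{d+1})+\frac{n-d-1}{d-1}\,c(K_d).$$
*The bound is attained for every $n\ge d+1$ such that $d-1$ divides $n-d-1$.*

Since the case $d=1$ is trivial, **Komlós's conjecture holds for every $d$**. For $d\ge3$, the graph $K_{d+1}$ is the unique minimiser.

Perkins (see [4]) asked for the lower limit, as $n\to\infty$, of the least value of $c(G)/n$ over $n$-vertex graphs of minimum degree at least $d$. By Corollary 2 it lies between $c(K_d)/(d-1)$ and $c(K_{d+1})/(d+1)$. Thus it has order $2^d/d$, and is determined up to a factor $2+o(1)$.

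Let $H_d$ be $K_{d+1}$ together with one further vertex of degree $\lceil d/2\rceil$. It has average degree at least $d$. A set containing the new vertex is Hamiltonian exactly when it contains at least two neighbours of that vertex. Hence
$$c(H_d)=c(K_{d+1})+2^{d+1}-\Phi,\qquad \Phi:=(\lceil d/2\rceil+1)\,2^{\lfloor d/2\rfloor+1}.$$

**Theorem 3.** *Let $d\ge10^4$ be an integer. Every non-exceptional graph $G$ of average degree at least $d$ satisfies $c(G)\ge c(H_d)$, with equality only if $G\cong H_d$.*

This implies the main theorem of [4] and replaces its error term $\alpha2^{d+1}$ by the exact one, which has order $d2^{d/2}$. In particular, the least possible $d_0(\alpha)$ is $(2+o(1))\log_2(1/\alpha)$ as $\alpha\to0$.

The next theorem answers the concluding problem of [1] for $d\ge10^4$.

**Theorem 4.** *Let $d\ge10^4$ be an integer, and let $G\not\cong K_{d+1}$ have minimum degree at least $d$. Then $c(G)\ge2c(K_{d+1})$ if $d$ is odd, and $c(G)\ge2c(K_{d+1})-d/2$ if $d$ is even. Both bounds are attained.*

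We have not optimised the constant $10^4$, and we do not claim Theorems 3 and 4 for smaller $d$. Some restriction is needed in Theorem 3. For $d=3$, a connected graph with blocks $K_4,K_3,K_3$ has $7<9=c(H_3)$ Hamiltonian sets.

### Tools

Besides textbook facts on connectivity and binomial coefficients, we use two results. Neither is needed for Theorem 1.

* **Pósa's theorem [6].** A non-Hamiltonian graph on $s\ge3$ vertices has $k$ vertices of degree at most $k$, for some integer $1\le k<s/2$.
* **Hoeffding's inequality [3].** If $S$ is a uniformly random subset of an $n$-set, $X$ is a fixed subset and $\varepsilon>0$, then $\Pr\bigl(\bigl||S\cap X|-|X|/2\bigr|\ge\varepsilon n\bigr)\le2e^{-2\varepsilon^2n}$.

The degree estimate (5) below is a rooted variant of an inequality of Das [2]. Sections 4 and 5 borrow three ideas from [4]: applying Pósa's theorem to a random subset, multiplying path counts in two disjoint subgraphs, and examining the end-blocks of a minimal counterexample.

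## 2. Counting paths

For integers $i\ge1$ put
$$g_i=\frac{2^i-1}{i}=\int_1^2\zeta^{i-1}\,d\zeta,\qquad \Delta_i=g_{i+1}-g_i=\int_1^2(\zeta-1)\zeta^{i-1}\,d\zeta .$$
We have $\Delta_1=\frac12$ and $\Delta_2=\frac56$. By Cauchy–Schwarz, the ratios $\Delta_{i+1}/\Delta_i$ are non-decreasing. We shall use
$$\Delta_i\le g_i,\qquad \Delta_{i+1}\ge\tfrac53\Delta_i,\qquad g_i+(i+1)\Delta_i=g_{i+1}+i\Delta_i=2^i. \tag{1}$$

For real $s$ define
$$g(s)=\max_{i\ge1}\bigl(g_i+\Delta_i(s-i)\bigr).$$
This function is increasing and convex. It interpolates the values $g_i$ linearly, and $g(s)=(s+1)/2$ for $s\le2$. For $N>0$ put
$$P(N,M)=N\,g\!\left(\frac{2M}N-3\right)=\max_{i\ge1}\bigl(g_iN+\Delta_i(2M-(i+3)N)\bigr).$$
As a maximum of linear forms, $P$ is convex and subadditive. Also
$$P(N,M)\ge M-N,\qquad P(N,M+1)\ge P(N,M)+1. \tag{2}$$

For distinct vertices $x,y$, let $p_{xy}(G)$ be the number of vertex sets of $x$–$y$ paths in $G$. If $u\ne y$ is a neighbour of $x$, then
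$$p_{xy}(G)\ge p_{xy}(G-u)+p_{uy}(G-x). \tag{3}$$
Indeed, the first term counts sets avoiding $u$, and the second counts the sets of paths beginning with $xu$.

Suppose $G$ is 2-connected, $\{a,b\}$ is a vertex cut, and $Q$ is the vertex set of a component of $G-\{a,b\}$. The two *sides* of the cut are
$$G_1=(G-Q)+ab,\qquad G_2=G[Q\cup\{a,b\}]+ab,$$
where $ab$ is added only if it is absent. Both sides are 2-connected and have fewer vertices than $G$. We write $N_i=|G_i|-2$ and $M_i=e(G_i)-1$.

**Proposition 5.** *If $G$ is 2-connected with $n$ vertices and $m$ edges, then for all distinct vertices $x,y$,*
$$p_{xy}(G)\ge1+P(n-2,m-1).$$

*Proof.* We use induction on $n$. If $xy$ is not an edge, adding it raises the left side by exactly one and the right side by at least one. So assume $xy\in E(G)$. Put $N=n-2$ and $M=m-1$. For $n=3$ both sides equal $2$, so let $n\ge4$.

*Suppose $G$ has a cut $\{a,b\}$.* As $x$ and $y$ are adjacent, we can choose $Q$ to contain neither. Let $\varepsilon=0$ if $ab\in E(G)$, and $\varepsilon=1$ otherwise. Then $N_1+N_2=N$ and $M_1+M_2=M+\varepsilon$.

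Any two edges of $G_1$ lie on a common cycle, so $G_1$ has an $x$–$y$ path $R$ through $ab$. (If $ab=xy$, take this edge.) Replacing $ab$ in $R$ by paths through $Q$ gives $p_{ab}(G_2)-1$ vertex sets of $x$–$y$ paths in $G$. Each of them meets $Q$ and has trace $V(R)$ on $V(G_1)$.

Every set other than $V(R)$ counted by $p_{xy}(G_1)$ is also the trace of an $x$–$y$ path of $G$. If $\varepsilon=0$, the set $V(R)$ itself gives one more. By induction, subadditivity and (2),
$$\begin{aligned}p_{xy}(G)&\ge p_{xy}(G_1)+p_{ab}(G_2)-1-\varepsilon\\&\ge1+P(N,M+\varepsilon)-\varepsilon\ \ge\ 1+P(N,M).\end{aligned}$$

*Suppose $G$ is 3-connected.* By symmetry assume $\deg x\le\deg y$, and put $t=\deg x-1$. Among the $t$ neighbours of $x$ other than $y$, choose $u$ of least degree $\tau$. Both $G-u$ and $G-x$ are 2-connected, so (3) and induction give
$$p_{xy}(G)\ge2+P(N-1,M-\tau)+P(N-1,M-t-1). \tag{4}$$
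Put $s=2M/N-3$. Since $G$ is simple, $s\le N$.

If $s\le2$, then $P(N,M)=M-N$. The graph $G-\{x,u\}$ is connected, so $M\ge\tau+t+N-2$. By (2) and (4),
$$p_{xy}(G)\ge 2M-2N-\tau-t+3\ge1+M-N,$$
as required.

Now let $s\ge2$. Summing degrees, and using $t\le N$ and $\tau\le N+1$, we get
$$\begin{aligned}2M&\ge2t+t\tau+3(N-t)\\&=N(\tau+t+2-N)+(N-t)(N+1-\tau)\\&\ge N(\tau+t+2-N).\end{aligned}$$
That is,
$$\tau+t+1\le N+s+2. \tag{5}$$
Hence $2M-\tau-t-1\ge(N-1)(s+2)$. By (4) and convexity,
$$p_{xy}(G)\ge2+2(N-1)g(s-1).$$

It remains to show that $1+2(N-1)g(s-1)-Ng(s)\ge0$ for $2\le s\le N$. This expression is linear between consecutive integers. At an integer $s=i$ it equals $(N-i)(g_{i-1}-\Delta_{i-1})$, which is non-negative by (1). ∎

We record a convenient consequence. Under the hypotheses of Proposition 5,
$$p_{xy}(G)\ge2^{2m/(n-1)-3}. \tag{6}$$
To see this, let $s=2(m-1)/(n-2)-3$, so that $2m/(n-1)-3\le s\le n-2$. If $s\le1$, use $p_{xy}(G)\ge2$. Otherwise, convexity of $s\mapsto\int_1^2\zeta^{s-1}d\zeta$ gives $g(s)\ge(2^s-1)/s$, and so $1+(n-2)g(s)\ge2^s$.

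## 3. Proof of Theorem 1

Both $c$ and $L_d$ are additive when two graphs are glued at one vertex, and they agree on $K_d$ and $K_{d+1}$. This proves the statement about equality.

We prove the inequality by induction on $n$, for all $d$ simultaneously. The case $n=1$ is trivial. For $n\ge2$ put $k=2m/(n-1)$. Since $f_d=2g_{d-1}-1-d/2$,
$$L_d(G)+m+n-1=2(n-1)\bigl(g_{d-1}+\Delta_{d-1}(k-d)\bigr). \tag{7}$$
The inequalities for all $d$ are therefore together equivalent to
$$c(G)+m+n-1\ge2(n-1)\,g(k-1). \tag{8}$$
It suffices to treat $d=2$ when $k\le3$, and otherwise the integer $d$ with $d<k\le d+1$.

We have $L_2(G)=m-n+1$. This is at most $c(G)$, because the fundamental cycles of a maximal spanning forest have distinct vertex sets. So assume
$$d\ge3,\qquad d(n-1)<2m\le(d+1)(n-1).$$
In particular $n\ge d+1$.

Write $L=L_d$, so that $L(G)=\beta m-\gamma(n-1)$ with $\beta=2(f_{d+1}-f_d)$ and $\gamma=\beta d/2-f_d$. From $\beta d-\gamma=c(K_{d+1})-c(K_d)=2^d-d-1$ we obtain
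$$\gamma-\beta=2^d-d-1-2f_{d+1}. \tag{9}$$

If $G$ is not 2-connected, it is the union of two smaller graphs sharing exactly one vertex, and induction applies. So assume $G$ is 2-connected.

### Step 1. Small minimum degree

Let $v$ be a vertex of minimum degree $t$. Then $2\le t\le d$. Let $c_v$ be the number of Hamiltonian sets containing $v$. Since $c(G-v)\ge L(G-v)$, we are done if
$$c_v\ge\beta t-\gamma. \tag{10}$$
For every neighbour $u$ of $v$ we have $c_v\ge p_{uv}(G)-1$.

Let $d=3$, so that $\beta=7/3$ and $\gamma=3$. Proposition 5 and (2) give $c_v\ge m-n+1>(n-1)/2$. Thus $c_v\ge2$, which proves (10) for $t=2$. If $t=3$, then $c_v\ge n/2+1$. Either $c_v\ge4$, which is (10), or $G=K_4$, for which $c=L$.

From now on $d\ge4$. Take $i=d-3$ in the definition of $P$. Since $n-2\ge d-1$ and $2(m-1)-d(n-2)\ge d-1$,
$$P(n-2,m-1)\ge(d-1)g_{d-2}=2^{d-2}-1+g_{d-2}>2^{d-2}.$$
Therefore, for all distinct $x,y$,
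$$p_{xy}(G)-1\ge2^{d-2}+1. \tag{11}$$

This proves (10) if $t\le d/2$, since then $\beta t-\gamma\le f_d\le2^{d-2}$. It also proves (10) if $(d,t)=(5,3)$, where $\beta t-\gamma=42/5$. So we may assume
$$t>d/2,\qquad t\ge3,\qquad\text{and}\qquad t\ge4\ \text{ if } d\ge5. \tag{12}$$

### Step 2. Cuts of size two

Suppose $\{a,b\}$ is a cut with sides $G_1,G_2$, and put $q_i=p_{ab}(G_i)-1$. At most $q_i$ Hamiltonian sets of $G_i$ need the edge $ab$. Joining a path from each side gives $q_1q_2$ Hamiltonian sets contained in neither side. Hence
$$c(G)\ge c(G_1)+c(G_2)+q_1q_2-q_1-q_2.$$
Also $L(G)\le L(G_1)+L(G_2)+\gamma-\beta$. By induction it suffices to show
$$q_1q_2-q_1-q_2\ge\gamma-\beta. \tag{13}$$

We have $N_i\ge t-1$. If $N_i=t-1$, then $G_i$ is complete and $q_i=2^{t-1}-1$. Otherwise we use $2M_i\ge tN_i+2$ and Proposition 5 to get
$$q_i\ge M_i-N_i\ge t(t-2)/2+1.$$
In both cases (12) gives $q_i\ge3$, and $q_i\ge5$ if $d\ge5$.

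For $d=4$, the left side of (13) is at least $3=\gamma-\beta$. For $d\ge5$, (11) gives $q_1+q_2\ge2^{d-2}+1$. Using $(q_1-5)(q_2-5)\ge0$ and (9),
$$q_1q_2-q_1-q_2\ge4(q_1+q_2)-25\ge2^d-21>2^d-6-2f_6\ge\gamma-\beta.$$

### Step 3. The 3-connected case

Let $u$ be a neighbour of $v$ of least degree, say $t+\xi$ with $\xi\ge0$. Put
$$N=n-2,\quad j=d-1\ge3,\quad w=d-t,\quad r=n-d-1,\quad \eta=2m-dn.$$
Our assumptions, together with the degree sum $2m\ge tn+t\xi$, give
$$-d<\eta\le r,\qquad 0\le2w\le j,\qquad t\xi\le wn+\eta. \tag{14}$$

At least $P(N,m-1)$ Hamiltonian sets contain both $u$ and $v$.

To count those containing $v$ but not $u$, add to $G-u$ a vertex $v'$ adjacent to $v$ and to the $t-1$ remaining neighbours of $v$. The resulting graph is 2-connected, with $n$ vertices and $m-\xi$ edges. Exactly $t$ of its $v$–$v'$ path sets have at most three vertices. Deleting $v'$ from the others gives distinct Hamiltonian sets of $G-u$ containing $v$. Thus Proposition 5 yields
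$$c(G)\ge c(G-v)+P(N,m-1)+P(N,m-1-\xi)-(t-1).$$

Apply (8) to $G-v$, and convexity to the two terms involving $P$. This gives
$$\tfrac12\bigl(c(G)+m+n-1\bigr)\ge1+Ng\!\left(j+\frac{\eta+2w}N\right)+Ng\!\left(j-1+\frac{\eta+2d-n-\xi}N\right).$$
On the other hand, by (7) and (1),
$$\tfrac12\bigl(L(G)+m+n-1\bigr)=Ng_j+2^j+\Delta_j\eta.$$

The function $g$ has a supporting line at $j$ of any slope $\mu\in[\Delta_{j-1},\Delta_j]$, and one at $j-1$ of any slope $\nu\in[\Delta_{j-2},\Delta_{j-1}]$. For such slopes, $\frac12(c(G)-L(G))\ge T$, where
$$T=1-2^j+Ng_{j-1}+\mu(\eta+2w)+\nu(\eta+2d-n-\xi)-\Delta_j\eta.$$
We choose $\mu$ and $\nu$ so that $T\ge0$.

**Case 1: $n\le2t$.** Take $\mu=\nu=\Delta_{j-1}$, and put
$$A=g_{j-1}-\Delta_{j-1}=\int_1^2(2-\zeta)\zeta^{j-2}d\zeta,$$
$$B=2\Delta_{j-1}-\Delta_j=\int_1^2(2-\zeta)(\zeta-1)\zeta^{j-2}d\zeta.$$
Then $0\le B\le A$, and (1) gives $A+dB=2\nu$. Substituting $N=j+r$ and $2d-n=j-r$, and using $jg_j=2^j-1$, we find
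$$T=rA+B\eta+\nu(2w-\xi).$$
By (14), $n\xi/2\le wn+\eta$, so $2w-\xi\ge-2\eta/n$. Therefore
$$T\ge rA+\frac\eta n\bigl((r+1)B-A\bigr).$$
The last bracket lies in $[-A,rA]$, and $-1<\eta/n\le r$. So $T\ge0$ for either sign of $\eta$.

**Case 2: $n=2t+\theta$ with $\theta\ge1$.** Take $\nu=\Delta_{j-2}$ and $\mu=\Delta_j-\nu$. This is allowed, since $\Delta_{j-2}+\Delta_{j-1}\le(\frac9{25}+\frac35)\Delta_j<\Delta_j$. By (14),
$$t\xi\le wn+n-d-1=(2w+1)t+(w+1)(\theta-1).$$
As $w+1\le t$, it follows that $\xi\le2w+\theta$. Substituting $N=2j-2w+\theta$ and $2d-n=2w-\theta$ gives
$$T\ge\theta(g_{j-2}-\Delta_{j-2})+\bigl[\,2g_{j-1}-1+2w(\mu-g_{j-1})\,\bigr].$$

The first term is non-negative. The square bracket is linear in $2w\in[0,j]$ and is positive at $2w=0$. At $2w=j$, the identities in (1) show that it equals
$$2^{j-2}+2g_{j-2}-g_{j+1}.$$
For $j=3,4,5,6$ this is $\frac14,\frac45,\frac{13}6,\frac{75}{14}$ respectively. For $j\ge7$ it is positive because $g_{j+1}<2^{j-2}$. So $T\ge0$, and Theorem 1 is proved. ∎

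## 4. Two estimates for dense graphs

From now on $d\ge10^4$. Corollary 2 will reduce Theorems 3 and 4 to graphs with at most $3d$ vertices. The *deficiency* of a vertex is its degree in the complement graph.

**Lemma 6.** *Let $F$ be 2-connected, with $n\le3d$ vertices and $2e(F)\ge d(n-1)$. Suppose that every vertex, except possibly one vertex $z$, has degree at least $d/2$. Then*
$$c(F)\ge\min\{0.6\cdot2^n,\ 2^{d+2}\}.$$

*Proof.* Note that $n\ge d$.

**Case 1: $n\le9d/8$.** Call a vertex *low* if its degree is less than $0.6n$. The deficiencies sum to at most $(n-1)(n-d)\le n^2/9$, so at most $0.28n$ vertices are low.

Choose $S\subseteq V(F)$ uniformly at random. Apply Hoeffding's inequality with $\varepsilon=0.03$ to $V(F)$, to the set of low vertices, and to each neighbourhood. With probability at least $1-2(n+2)e^{-0.0018n}>0.99$, all of the following hold:

* $0.47n<|S|<0.53n$, and $S$ contains fewer than $0.17n$ low vertices;
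* every vertex other than $z$ has more than $0.19n$ neighbours in $S$;
* every vertex that is not low has more than $0.27n>|S|/2$ neighbours in $S$.

Since $\deg z\ge2$, with probability at least $5/8$ either $z\notin S$ or $z$ has at least two neighbours in $S$. So all these properties hold together with probability more than $0.6$.

Suppose such a set $S$ is not Hamiltonian, and take the $k$ vertices of $F[S]$ given by Pósa's theorem. As $F[S]$ has minimum degree at least two, $k\ge2$. One of the $k$ vertices is therefore not $z$, so $k>0.19n$. But all $k$ vertices are low, so $k<0.17n$. This contradiction proves $c(F)\ge0.6\cdot2^n$.

For the remaining cases assume $n>9d/8$. Put $F_0=F-z$, $h=n-1$ and $\ell=\lfloor d/10\rfloor$. The graph $F_0$ has $h$ vertices, average degree at least $d-2$, and minimum degree at least $d/2-1$.

**Case 2: $F_0$ is not $(\ell+2)$-connected.** Delete a vertex cut of size at most $\ell+1$. What remains has average degree at least $0.79d$ and minimum degree at least $0.39d$. So one component has average degree at least $0.79d$, and another has average degree at least $0.39d$.

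In a connected graph, both $e(\cdot)$ and $|\cdot|-1$ are additive over blocks. These two components therefore contain blocks $B_1,B_2$ for which $2e(B_i)/(|B_i|-1)$ is at least $0.79d$ and $0.39d$, respectively.

By Menger's theorem, $F$ contains two disjoint $B_1$–$B_2$ paths with interiors outside $B_1\cup B_2$. Complete them to a cycle by choosing a path in each $B_i$. By (6),
$$c(F)\ge2^{0.79d-3}\cdot2^{0.39d-3}>2^{d+2}.$$

**Case 3: $F_0$ is $(\ell+2)$-connected.** We apply (3) repeatedly, following a random branch. Fix an edge $x_0y$ of $F_0$. Given $(F_i,x_i)$ with $i<\ell$, let $u_i$ have the largest deficiency in $F_i$ among the neighbours of $x_i$ other than $y$. Let $(F_{i+1},x_{i+1})$ be $(F_i-u_i,\,x_i)$ or $(F_i-x_i,\,u_i)$, each with probability $1/2$. All of $F_0,\dots,F_\ell$ are 2-connected.

Let $W_i$ be the expected sum of the deficiencies in $F_i$, and put $\lambda=W_\ell/(h-\ell)$. The expected average degree of $F_\ell$ is $h-\ell-1-\lambda$. By (3), (6) and Jensen's inequality,
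$$c(F)+1\ge p_{x_0y}(F_0)\ge2^\ell\,\mathbb E\,p_{x_\ell y}(F_\ell)\ge2^{h-4-\lambda}.$$
We are done if $\lambda\le h-d-7$. Suppose instead that $\lambda>h-d-7$. Since $W_0\le h(h-d+1)$,
$$W_0-W_\ell<8h+\ell\lambda. \tag{15}$$

Let $b_i$ and $b_i'$ be the expected deficiencies of $x_i$ and $u_i$ in $F_i$. These vertices are adjacent, so deleting one does not change the deficiency of the other. Hence
$$2b_{i+1}=b_i+b_i'=W_i-W_{i+1}.$$

Every deficiency is at most $h-d/2$. Sum deficiencies separately over $\{x_i,y\}$, the other neighbours of $x_i$, and the remaining vertices. Taking expectations gives
$$W_\ell\le W_i\le2h+hb_i'+(h-d/2)b_i.$$
With $\kappa=(1-\ell/h)\lambda-2$, this yields
$$2b_{i+1}\ge\kappa+\frac d{2h}\,b_i.$$
In particular $b_i\ge\kappa/2$ for $i\ge1$. Summing over $0\le i<\ell$,
$$W_0-W_\ell\ge\ell\kappa+\frac{(\ell-1)d\kappa}{4h}. \tag{16}$$

From $h>9d/8-1$ and $d\ge10^4$ we get $\lambda/h>0.11$, $\kappa\ge0.9\lambda$ and $\ell-1\ge0.099d$. Comparing (15) and (16),
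$$8h+2\ell>\frac{(\ell-1)d\kappa}{4h}-\frac{\ell^2\lambda}h\ge0.012\,d^2\,\frac\lambda h.$$
Consequently
$$8h/d+0.2>120\,\lambda/h.$$
If $h\le1.5d$, the left side is at most $12.2$ and the right side exceeds $13.2$. If $h>1.5d$, then $\lambda/h>0.33$, so the right side exceeds $39$, while the left side is at most $24.2$. Both are contradictions. ∎

**Lemma 7.** *Let $n\ge10^4$, and let $F$ be obtained from $K_n$ by deleting at most $n/2$ edges. If $b$ is the largest deficiency in $F$, then*
$$c(F)\ge2^n-(n-b)2^b-2^{0.48n}.$$

*Proof.* Let $z$ have deficiency $b$. Any two deficiencies sum to at most $n/2+1$, so every other vertex has deficiency at most $n/4+1$. By the entropy bound for binomial sums, there are at most $2^{0.47n}$ sets of size at most $n/10$.

Let $S$ be a non-Hamiltonian set of size $s>n/10$, and take the $k$ vertices of $F[S]$ given by Pósa's theorem. Each has deficiency at least $s-1-k\ge(s-1)/2$. All deficiencies sum to at most $n$, so $k\le20$.

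If one of the $k$ vertices differs from $z$, then $S$ contains a vertex other than $z$ with at most $20$ neighbours in $S$. There are at most $n^{21}2^{n/4+1}$ such sets. Otherwise $k=1$, and $S$ contains $z$ and at most one neighbour of $z$. There are $(n-b)2^b$ such sets. Finally, $2^{0.47n}+n^{21}2^{n/4+1}\le2^{0.48n}$. ∎

## 5. Exact stability

### Proof of Theorem 3

Note that $c(H_d)<2^{d+2}-\Phi$. Since $d\ge10^4$, each of $(d+2)^2$, $(d+1)2^{d/4}$ and $2^{0.48(d+2)}$ is less than $0.1\Phi$. In particular,
$$2c(K_{d+1})>c(K_{d+1})+2c(K_d)>c(H_d). \tag{17}$$
We also use that $(n-b)2^b$ increases with $b$ for $b\le n/2$.

Let $G$ be a non-exceptional graph with $n$ vertices, average degree at least $d$, and $c(G)\le c(H_d)$. We must show that $G\cong H_d$.

Assume first that $G$ is *minimal*, meaning that every proper induced subgraph of average degree at least $d$ is exceptional. Exceptional graphs have average degree exactly $d$. So every proper induced subgraph has average degree at most $d$, and hence $\delta(G)\ge d/2$. By Corollary 2 and (17),
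$$d+2\le n\le3d-2.$$
If $G$ were disconnected, all its components would be exceptional, contrary to (17). So $G$ is connected.

*We show that $G$ has no cut vertex.* Suppose otherwise. Let $B$ be an end-block with cut vertex $z$, and let $G'=G-(V(B)\setminus\{z\})$. Then
$$2e(B)\ge dn-d|G'|=d(|B|-1),$$
so $|B|\ge d$. If $|B|=d$, then $B=K_d$ and $G'$ has average degree $d$, so $G'$ is exceptional. Then either $G$ is exceptional or $n=3d-1$, both of which are excluded. Hence $|B|\ge d+1$.

If $|B|=d+1$, then $B$ misses at most $d/2$ edges, and Lemma 7 gives $c(B)\ge0.9\cdot2^{d+1}$. If $|B|\ge d+2$, Lemma 6 gives $c(B)\ge1.2\cdot2^{d+1}$.

Take two end-blocks $B_1,B_2$. Since $c(G)<2^{d+2}$, both have $d+1$ vertices. Suppose they miss $r_1\ge r_2$ edges. As $n\le3d-2$, every other block has fewer than $d$ vertices. Summing over all blocks,
$$d\le\sum_B\bigl(2e(B)-d(|B|-1)\bigr)\le(d-2r_1)+(d-2r_2).$$
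Thus $r_1\le\lfloor d/2\rfloor$ and $r_2\le d/4$. By Lemma 7,
$$c(G)\ge2^{d+2}-\tfrac12\Phi-(d+1)2^{d/4}-2\cdot2^{0.48(d+1)}>2^{d+2}-\Phi,$$
a contradiction.

So $G$ is 2-connected. If $n\ge d+3$, Lemma 6 gives $c(G)\ge2^{d+2}$, which is impossible. Hence $n=d+2$, and $G$ misses at most $\lfloor d/2\rfloor+1$ edges. If every deficiency were at most $\lfloor d/2\rfloor$, Lemma 7 would give
$$c(G)\ge2^{d+2}-(\lceil d/2\rceil+2)2^{\lfloor d/2\rfloor}-0.1\Phi>2^{d+2}-\Phi.$$
So the missing edges form a star with $\lfloor d/2\rfloor+1$ edges. That is, $G\cong H_d$.

Now drop the assumption of minimality. Take a smallest non-exceptional induced subgraph $G_0$ of average degree at least $d$. It is minimal and satisfies $c(G_0)\le c(H_d)$, so $G_0\cong H_d$. Hence $c(G)=c(G_0)$, and every cycle of $G$ lies in $G_0$.

Since $G_0$ is connected, at most $n-d-2$ edges of $G$ lie outside $G_0$. Thus
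$$dn\le2e(G)\le d(d+2)+1+2(n-d-2).$$
This forces $n=d+2$, so $G=G_0$. ∎

### Proof of Theorem 4

We use the identity $c(K_{s+1})=2c(K_s)+\binom s2$. Let $n=|G|$, so $n\ge d+2$.

If $n=d+2$, the missing edges form a matching, say of size $r$. By Pósa's theorem every set of at least four vertices is Hamiltonian. Exactly $rd$ triples are not Hamiltonian. Therefore
$$c(G)=c(K_{d+2})-rd=2c(K_{d+1})+d\left(\frac{d+1}2-r\right).$$
The minimum occurs at $r=\lfloor d/2\rfloor+1$ and equals the stated bound.

It remains to show that $c(G)\ge2c(K_{d+1})$ when $n\ge d+3$. If $n>3d$, Corollary 2 gives
$$c(G)\ge c(K_{d+1})+2c(K_d)+2f_d\ge2c(K_{d+1}),$$
because $2f_d\ge\binom d2$. If $n\le3d$ and $G$ is 2-connected, Lemma 6 gives $c(G)\ge2^{d+2}$.

Otherwise $n\le 3d$ and $G$ has two blocks that each contain at most one cut vertex of $G$. In such a block $B$, all but at most one vertex have degree at least $d$. So either $B=K_{d+1}$, or $|B|\ge d+2$ and Lemma 6 gives $c(B)>c(K_{d+1})$. Adding the counts for the two blocks completes the proof. ∎
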